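\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm,right=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Ga}{\Gamma}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Cay}{\mathrm{Cay}}

\begin{document}

\title{Hedetniemi's conjecture fails for circulant graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the categorical product $\Ga\times\Psi$ of two graphs, two ordered pairs are adjacent when they are adjacent in both coordinates. Hedetniemi conjectured that $\chi(\Ga\times\Psi)=\min\{\chi(\Ga),\chi(\Psi)\}$. This is now known to be false, but the known constructions do not provide finite vertex-transitive factors. A circulant graph is a Cayley graph on a finite cyclic group. In this paper it is proved that the conjecture fails, by a polynomial margin, even for circulant graphs of prime order: for every large $k$ there are two such graphs with chromatic numbers at least $k$ whose product can be coloured with $k^{8/9}(\ln k)^5$ colours. It is also deduced from a theorem of Raanes that two Cayley graphs on symmetric groups can have arbitrarily large chromatic numbers and a $4$-colourable product.
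\end{abstract}

\section{Introduction}
\label{sec:intro}

Graphs are simple and undirected. They are finite, except for some auxiliary graphs defined on tori and spheres. We write $\Ga\to\Psi$ if there is a \textit{homomorphism} from $\Ga$ to $\Psi$, that is, a map $V(\Ga)\to V(\Psi)$ taking edges to edges. In that case the chromatic numbers satisfy $\chi(\Ga)\le\chi(\Psi)$. The \textit{categorical product} $\Ga\times\Psi$ has vertex set $V(\Ga)\times V(\Psi)$, with $(x,y)$ adjacent to $(x',y')$ when $x,x'$ are adjacent in $\Ga$ and $y,y'$ are adjacent in $\Psi$. Both projections are homomorphisms, so the chromatic number of the product is at most that of either factor. In 1966 Hedetniemi \cite{Hed} conjectured that
\begin{equation}
\label{eq:hed}
\chi(\Ga\times\Psi)=\min\{\chi(\Ga),\chi(\Psi)\}.
\end{equation}

In \cite{ES} it was proved that (\ref{eq:hed}) holds when its right-hand side is at most $4$. The conjecture was disproved by Shitov \cite{Shi}, and in \cite{Tar} it was shown that the product of two $5$-chromatic graphs can be $4$-colourable. Recently Raanes \cite{Raa} proved that the factors of a $4$-colourable product can have arbitrarily large chromatic numbers. An account of the subject up to 2025 can be found in \cite{Zhu25}.

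Vertex-transitive graphs have been a source of positive results. The fractional version of (\ref{eq:hed}) was proved for them in \cite{Zha}, and for all graphs in \cite{Zhu11}. The version for the vector chromatic number was first proved for edge-transitive and related graphs \cite{GRSS}. Equality (\ref{eq:hed}) itself holds for Kneser graphs (see \cite{Zhu25}). In \cite{BEL} it was proved that $\chi(\Ga\times\Psi)>c$ whenever $\chi(\Ga),\chi(\Psi)>c$ and every vertex of $\Ga$ lies in a clique of size $c$. Hence a factor of a counterexample with $c$ colours cannot be vertex-transitive if it contains such a clique, as the exponential graph in \cite{Shi} does. The factors in \cite{Raa} are finite subgraphs of generalised Borsuk graphs, obtained by compactness. As far as we know, it has remained open whether (\ref{eq:hed}) holds for finite vertex-transitive graphs, for Cayley graphs, or for circulant graphs.

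In this paper we answer these three questions in the negative. Our main result treats the smallest of the three classes, and shows that the two sides of (\ref{eq:hed}) can be polynomially far apart.

\begin{theorem}
\label{thm:main}
For every sufficiently large integer $k$ there is an integer $P_0$ with the following property. For all integers $P,Q\ge P_0$ there are circulant graphs $\Ga$ and $\Psi$ of orders $P$ and $Q$, respectively, such that
$$
\chi(\Ga)\ge k,\qquad \chi(\Psi)\ge k,\qquad \chi(\Ga\times\Psi)\le k^{8/9}(\ln k)^5 .
$$
\end{theorem}

In particular, $P$ and $Q$ may be distinct primes, and then $\Ga\times\Psi$ is itself a circulant graph, of order $PQ$. We do not know whether the bound $k^{8/9}(\ln k)^5$ can be replaced by a constant. If non-abelian groups are allowed then it can, by a short symmetrisation of the examples in \cite{Raa}. By \cite{ES}, the number $4$ in the next result is best possible.

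\begin{theorem}
\label{thm:cayley}
For every integer $k$ there are Cayley graphs $\Ga$ and $\Psi$ on finite symmetric groups such that $\chi(\Ga)\ge k$, $\chi(\Psi)\ge k$ and $\chi(\Ga\times\Psi)\le4$.
\end{theorem}

The proof of Theorem \ref{thm:main} takes from \cite{Raa} the idea of using two factors whose chromatic numbers are forced up by Borsuk--Ulam theorems for two different primes. In \cite{Raa} an edge may deviate from the group action only by an arbitrarily small amount, so that any continuous equivariant map to a suitable target colours the product. Our factors are built from Hamming balls of large radius, and continuity alone does not control the resulting deviations. We therefore colour the product in a different, quantitative way, using random bilinear forms together with a weighted sum along the orbits of a cyclic group of order $pq$ (Theorem \ref{thm:upper}).

Cayley graphs generated by Hamming balls in $\ZZ_2^n$, and their transfer to the integers through a torus, go back to K\v{r}\'i\v{z} \cite{Kri}. In \cite{LWYZ} it was proved that their analogues in $\ZZ_r^n$ have unbounded chromatic number for every prime $r$. We need a sharper bound (Theorem \ref{thm:lower}), which we obtain by the method used in \cite{DF,HMMS} for the discrepancy of non-additive functions: a topological existence argument followed by random rounding. Colourings of generalised Kneser graphs by linear forms of large discrepancy, which are related to one part of our colouring, were given in \cite{BCK}.

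\section{Preliminaries}
\label{sec:pre}

Here we fix notation and collect the standard tools that we need.

Let $G$ be a group and $S$ an inverse-closed subset of $G$ not containing the identity. The \textit{Cayley graph} $\Cay(G,S)$ has vertex set $G$, with $x$ adjacent to $y$ when $x^{-1}y\in S$. It is a \textit{circulant graph} if $G$ is finite and cyclic. We write $[m]:=\{1,\dots,m\}$ and $\TT:=\RR/\ZZ$. For $x$ in $\RR$ or $\TT$, the distance from $x$ to the nearest integer is $\|x\|$, and for $x\in\TT^n$ we put $\|x\|_\infty:=\max_i\|x_i\|$. The Euclidean length of a real vector $u$ is $|u|$, and the \textit{norm} of a matrix is its Euclidean operator norm.

We use the following case of Dold's theorem.

\begin{theorem}[{\cite{Dol}; see also \cite[Theorem 6.2.6]{Mat}}]
\label{thm:dold}
Let $r$ be a prime. Suppose that $\ZZ_r$ acts on a $(D-1)$-connected finite cell complex $\Sigma$, and acts freely and orthogonally on the sphere $S^{D-1}$. Then there is no continuous equivariant map from $\Sigma$ to $S^{D-1}$.
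\end{theorem}

\begin{theorem}[McDiarmid's inequality \cite{McD}]
\label{thm:mcd}
Let $Y$ be a real function of at most $D$ independent random variables, and suppose that changing one of them changes $Y$ by at most $L$. Then $\PP(Y-\EE Y\ge\lambda)\le\exp(-2\lambda^2/(DL^2))$ for every $\lambda>0$.
\end{theorem}

A random vector or matrix is \textit{standard Gaussian} if its entries are independent normal variables with mean $0$ and variance $1$. A standard Gaussian matrix maps any fixed orthonormal family to a family of independent standard Gaussian vectors.

\begin{lemma}[{\cite[Theorem II.13]{DS}, \cite[Lemma 1]{LM}}]
\label{lem:gauss}
The following hold:
\begin{itemize}
\item[\rm (a)] for $\lambda\ge0$, a standard Gaussian $a\times b$ matrix has norm greater than $\sqrt a+\sqrt b+\lambda$ with probability at most $e^{-\lambda^2/2}$;
\item[\rm (b)] a standard Gaussian vector $u\in\RR^a$ satisfies $\PP(|u|>2\sqrt a)\le e^{-a/2}$ and $\PP(|u|^2<a/2)\le e^{-a/16}$.
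\end{itemize}
\end{lemma}

\begin{lemma}
\label{lem:elem}
The following hold:
\begin{itemize}
\item[\rm (a)] if $Y$ is a normal variable with any mean and with variance at least $1$, then $\PP(\|Y\|<\lambda)\le4\lambda$ for every $\lambda>0$;
\item[\rm (b)] if each of the events $E_1,\dots,E_a$ has conditional probability at most $\rho\le1$, whichever of the earlier events occur, then the probability that at least $b$ of them occur is at most $2^a\rho^b$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The density $f$ of $Y$ is unimodal and at most $1/\sqrt{2\pi}$. So the density of $Y$ modulo $1$ is $\sum_{i\in\ZZ}f(x+i)\le\int f+\max f<2$.

(b) Any $\lceil b\rceil$ specified events all occur with probability at most $\rho^b$, and there are at most $2^a$ ways to specify them.
\end{proof}

\section{Cayley graphs generated by Hamming balls}
\label{sec:hamming}

\textit{In this section $r$ is a prime, and $n$ and $t$ are integers with $n>t\ge1$.} We define the graphs from which our factors are made, bound their chromatic numbers from below, and then replace them by circulant graphs.

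\subsection{The graphs}

\begin{definition}
\label{def:graphs}
Let $\alpha_r:=(1/r,\dots,1/r)\in\TT^n$. For $0\le\eta<1/r$, set
$$
B_\eta:=\{b\in\TT^n:\ \|b_i\|\le\eta\text{ for all but at most $t$ indices $i$}\}
$$
and
$$
\Lambda(r,n,t,\eta):=\Cay\big(\TT^n,\ (\alpha_r+B_\eta)\cup(-\alpha_r+B_\eta)\big).
$$
Define $H(r,n,t)$ to be the finite subgraph of $\Lambda(r,n,t,0)$ induced by $\{x\in\TT^n: rx=0\}$.
\end{definition}

Note that $B_\eta=-B_\eta$, and that $\pm\alpha_r\notin B_\eta$ because $n>t$ and $\eta<1/r$. So these graphs are undirected and have no loops. We may identify the vertex set of $H(r,n,t)$ with $\ZZ_r^n$. Then $x$ and $y$ are adjacent if and only if $y-x$ is at Hamming distance at most $t$ from $\one$ or $-\one$, where $\one$ is the all-ones vector.

\subsection{Bounding the chromatic number}

\begin{theorem}
\label{thm:lower}
The chromatic number $c$ of $H(r,n,t)$ satisfies $c\ln c\ge t^2/(2r)$.
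\end{theorem}

\begin{proof}
Let $A_1,\dots,A_c\subseteq\ZZ_r^n$ be the classes of a proper $c$-colouring; none is empty. Let $f_a(x)$ be the Hamming distance from $x$ to $A_a$, and put
$$
g_a(x):=f_a(x+\one)-f_a(x),\qquad a\in[c].
$$
Changing one coordinate of $x$ changes $g_a(x)$ by at most $2$. If $x\in A_a$, then every vertex within distance $t$ of $x+\one$ is adjacent to $x$ and so lies outside $A_a$. Hence
\begin{equation}
\label{eq:cover}
\max_{a\in[c]}g_a(x)>t\quad\text{for every }x\in\ZZ_r^n .
\end{equation}

Let $\Delta$ be the simplex of probability distributions on $\ZZ_r$. For $\mu=(\mu_1,\dots,\mu_n)\in\Delta^n$, let $X_\mu\in\ZZ_r^n$ be the random vector whose coordinates are independent with distributions $\mu_1,\dots,\mu_n$. The group $\ZZ_r$ acts on the polytope $\Delta^n$ by translating all the $\mu_i$ simultaneously. Put $D:=c(r-1)$, and let $\Sigma$ be the union of the faces of $\Delta^n$ of dimension at most $D$. Then $\Sigma$ is invariant under $\ZZ_r$. It is $(D-1)$-connected, being the $D$-skeleton of a contractible cell complex.

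Let $W:=\{y\in\RR^{\ZZ_r}:\sum_k y_k=0\}$, on which $\ZZ_r$ acts by shifting coordinates. Since $r$ is prime, the action on the unit sphere of the $D$-dimensional space $W^c$ is free. Define
$$
\Phi(\mu):=\big(\EE\, g_a(X_\mu+k\one)\big)_{a\in[c],\,k\in\ZZ_r},\qquad\mu\in\Sigma .
$$
For each $a$ the sum over $k$ telescopes to $0$. Thus $\Phi$ is a continuous equivariant map from $\Sigma$ to $W^c$. By Theorem \ref{thm:dold}, $\Phi/|\Phi|$ cannot be defined everywhere, so $\Phi(\mu)=0$ for some $\mu\in\Sigma$.

A face of $\Delta^n$ is a product of faces of $\Delta$, and its dimension is the sum of their dimensions. So all but at most $D$ coordinates of $X_\mu$ are constant. Since $\EE\,g_a(X_\mu)=0$, Theorem \ref{thm:mcd} gives $\PP(g_a(X_\mu)\ge t)\le e^{-t^2/(2D)}$ for each $a$. By (\ref{eq:cover}) we have $1\le ce^{-t^2/(2D)}$, and therefore $t^2\le2D\ln c\le2rc\ln c$.
\end{proof}

\subsection{Passing to circulant graphs}

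\begin{lemma}
\label{lem:circ}
Let $0<\eta<1/r$. For every sufficiently large integer $P$ there is a circulant graph $\Ga$ of order $P$ such that $H(r,n,t)\to\Ga\to\Lambda(r,n,t,\eta)$.
\end{lemma}

\begin{proof}
By Kronecker's theorem there is an element $\gamma\in\TT^n$ whose positive multiples are dense. For each vertex $x\in\TT^n$ of $H(r,n,t)$, choose a positive integer $a_x$ with $\|a_x\gamma-x\|_\infty\le\eta/4$. Let $P\ge4\eta^{-1}\max_xa_x$, and choose $\gamma'\in\TT^n$ with $P\gamma'=0$ and $\|\gamma'-\gamma\|_\infty\le1/P$. Then $\iota(a):=a\gamma'$ defines a group homomorphism $\iota:\ZZ_P\to\TT^n$, and $\|\iota(a_x)-x\|_\infty\le\eta/2$ for all $x$.

Let $S$ be the preimage under $\iota$ of $(\alpha_r+B_\eta)\cup(-\alpha_r+B_\eta)$. Then $S=-S$ and $0\notin S$, and $\iota$ is a homomorphism from $\Ga:=\Cay(\ZZ_P,S)$ to $\Lambda(r,n,t,\eta)$. If $x$ and $y$ are adjacent in $H(r,n,t)$, then $y-x\in\pm\alpha_r+B_0$, and $\iota(a_y-a_x)$ differs from $y-x$ by at most $\eta$ in each coordinate. Hence $a_y-a_x\in S$, and so $x\mapsto a_x \bmod P$ is a homomorphism from $H(r,n,t)$ to $\Ga$.
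\end{proof}

\section{Colouring the product for two distinct primes}
\label{sec:product}

\subsection{Parameters and statements}
\label{subsec:par}

\textit{In this section $p$ and $q$ are primes with $p<q<2p$, and $p$ is sufficiently large. Asymptotic notation refers to $p\to\infty$, with absolute implied constants. We set}
\begin{equation}
\label{eq:par}
N:=pq,\qquad t:=p^5,\qquad n:=\lceil t^2\ln^2p\rceil,\qquad m:=\left\lceil\frac{n\ln^2p}{N}\right\rceil,\qquad\delta:=\frac1{1000}.
\end{equation}
Thus $m=\Theta(p^8\ln^4p)$. Our aim is the following bound.

\begin{theorem}
\label{thm:upper}
There exists $\eta$ with $0<\eta<1/q$ such that
$$
\chi\big(\Lambda(p,n,t,\eta)\times\Lambda(q,n,t,\eta)\big)\le2000m+81 .
$$
\end{theorem}

The vertex set of this product is the group $Z:=\TT^n\times\TT^n$. Put
$$
\tau_+:=(\alpha_p,\alpha_q),\qquad\tau_-:=(\alpha_p,-\alpha_q),\qquad C:=\{(k\alpha_p,l\alpha_q):k\in\ZZ_p,\ l\in\ZZ_q\}.
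$$
Since $p\ne q$, the subgroup $C$ is cyclic of order $N$, and each of $\tau_+$ and $\tau_-$ generates it. The two ends of any edge of the product can be named $z$ and $z'$ in such a way that
\begin{equation}
\label{eq:edge}
z'-(z+\tau)\in B_\eta\times B_\eta\quad\text{for some }\tau\in\{\tau_+,\tau_-\}.
\end{equation}
Given functions $\theta_1,\dots,\theta_m:Z\to\TT$, we write
$$
s_j(z):=\min\big\{\|\theta_j(z+\tau_+)-\theta_j(z)\|,\ \|\theta_j(z+\tau_-)-\theta_j(z)\|\big\}.
$$
The colouring is built from the functions provided by the next result.

\begin{theorem}
\label{thm:functions}
There exist functions $\theta_1,\dots,\theta_m:Z\to\TT$ and a number $\eta$ with $0<\eta<1/q$ such that the following hold:
\begin{itemize}
\item[\rm (a)] for every $z\in Z$, at least $mN/6$ pairs $(j,g)\in[m]\times C$ satisfy $s_j(z+g)\ge2\delta$;
\item[\rm (b)] if $z'-z\in B_\eta\times B_\eta$, then $\|\theta_j(z')-\theta_j(z)\|\le\delta/2$ for every $j\in[m]$;
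\item[\rm (c)] if $z'-z\in B_\eta\times B_\eta$, then $\frac1m\sum_{j=1}^m\|\theta_j(z')-\theta_j(z)\|\le\delta/(100N)$.
\end{itemize}
\end{theorem}

By (b), the vertices at which some $s_j$ is large can be coloured with $O(m)$ colours. By (a), these vertices make up a fixed proportion of every coset of $C$, and we shall see that together with (c) this allows all other vertices to be coloured with $81$ colours. In \S\ref{subsec:random} we define the $\theta_j$ at random. We study them on cosets of $C$ in \S\ref{subsec:coset} and under changes of few coordinates in \S\ref{subsec:pert}, and we prove both theorems in \S\ref{subsec:proofs}.

\subsection{Random bilinear forms}
\label{subsec:random}

Let $r\in\{p,q\}$, and let $e_a$, $a\in\ZZ_{2r}$, be the standard basis of $\RR^{2r}$. Define a continuous map $\psi_r:\TT\to\RR^{2r}$ by
$$
\psi_r\Big(\frac{a+\lambda}{2r}\Big):=\cos\Big(\frac{\pi\lambda}2\Big)e_a+\sin\Big(\frac{\pi\lambda}2\Big)e_{a+1},\qquad a\in\{0,\dots,2r-1\},\quad0\le\lambda<1,
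$$
and for $x\in\TT^n$ put
$$
\xi_r(x):=n^{-1/2}\big(\psi_r(x_1),\dots,\psi_r(x_n)\big)\in\RR^{2rn}.
$$

\begin{lemma}
\label{lem:xi}
Let $x,x'\in\TT^n$. Then the following hold:
\begin{itemize}
\item[\rm (a)] the vectors $\xi_r(x+k\alpha_r)$, $k\in\ZZ_r$, are orthonormal;
\item[\rm (b)] if $x'-x\in B_0$, then $\xi_r(x')-\xi_r(x)$ has at most $4t$ nonzero entries and has length at most $2\sqrt{t/n}$;
\item[\rm (c)] $|\xi_r(x')-\xi_r(x)|\le\pi r\|x'-x\|_\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
Each $\psi_r(x_i)$ is a unit vector supported on a set $\{a,a+1\}$, and $\psi_r(x_i+k/r)$ is then supported on $\{a+2k,a+2k+1\}$. These $r$ sets are disjoint, which gives (a). In (b), at most $t$ of the $n$ blocks change, each in at most four entries and by a vector of length at most $2n^{-1/2}$. Part (c) holds because the curve $\psi_r$ has speed $\pi r$.
\end{proof}

Set $d:=2q$. For $u\in\RR^d$, let $\bar u$ be the point nearest to $u$ in the closed ball of radius $2\sqrt d$ about the origin. The map $u\mapsto\bar u$ does not increase distances. Let $M_1,\dots,M_m$ and $M'_1,\dots,M'_m$ be independent standard Gaussian matrices, the former of size $d\times2pn$ and the latter of size $d\times2qn$. For $j\in[m]$ define
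\begin{equation}
\label{eq:theta}
\theta_j(x,y):=\frac2{\sqrt d}\Big\langle\overline{M_j\xi_p(x)},\ \overline{M'_j\xi_q(y)}\Big\rangle\pmod 1 .
\end{equation}
These functions are continuous. By the Cauchy--Schwarz inequality,
\begin{equation}
\label{eq:lip}
\|\theta_j(x',y')-\theta_j(x,y)\|\le4\big|M_j(\xi_p(x')-\xi_p(x))\big|+4\big|M'_j(\xi_q(y')-\xi_q(y))\big| .
\end{equation}

\subsection{Behaviour on a coset of $C$}
\label{subsec:coset}

Say that $j\in[m]$ is \textit{good} for $z\in Z$ if $s_j(z+g)\ge3\delta$ for at least $N/3$ elements $g\in C$. The point of the next lemma is that the exponent is of order $pq$, and not merely of order $p+q$.

\begin{lemma}
\label{lem:good}
For fixed $z\in Z$ and $j\in[m]$, the probability that $j$ is not good for $z$ is at most $e^{-N/400}$.
\end{lemma}

\begin{proof}
Let $z=(x,y)$. For $0\le k<p$ and $0\le l<q$ put
$$
u_k:=M_j\xi_p(x+k\alpha_p),\qquad v_l:=M'_j\xi_q(y+l\alpha_q),\qquad a_{k,l}:=\frac2{\sqrt d}\langle u_k,v_l\rangle ,
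$$
and read the subscripts $l\pm1$ modulo $q$. By Lemma \ref{lem:xi}(a), the $u_k$ and $v_l$ are independent standard Gaussian vectors in $\RR^d$.

Call one of these vectors \textit{long} if its length exceeds $2\sqrt d$. By Lemma \ref{lem:gauss}(b) this has probability at most $e^{-q}$. Call $v_l$ \textit{flat} if its distance from the span of $v_0,\dots,v_{l-1}$ is less than $\sqrt d/2=\sqrt{q/2}$. The orthogonal complement of this span has dimension at least $q$. So, by Lemma \ref{lem:gauss}(b), the conditional probability that $v_l$ is flat, given $v_0,\dots,v_{l-1}$, is at most $e^{-q/16}$. By Lemma \ref{lem:elem}(b), outside an event of probability at most
\begin{equation}
\label{eq:fail1}
2^pe^{-pq/20}+2^qe^{-q^2/20}+2^qe^{-q^2/320},
\end{equation}
fewer than $p/20$ of the $u_k$ are long, fewer than $q/20$ of the $v_l$ are long, and fewer than $q/20$ of the $v_l$ are flat.

Now condition on $v_0,\dots,v_{q-1}$. Call a pair $(k,l)$ \textit{close} if $k\le p-2$, the vector $v_l$ is not flat, and
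$$
\min\big\{\|a_{k,l}-a_{k+1,l+1}\|,\ \|a_{k,l}-a_{k+1,l-1}\|\big\}<3\delta .
$$
Reveal the numbers $a_{k,l}$ one at a time, taking the rows in the order $k=p-1,p-2,\dots,0$, and each row in the order $l=0,1,\dots,q-1$. Suppose that $k\le p-2$ and that $v_l$ is not flat. Write $v_l=v'+v''$, where $v'$ lies in the span of $v_0,\dots,v_{l-1}$ and $v''$ is orthogonal to it. When $a_{k,l}$ is about to be revealed, the numbers $a_{k+1,l\pm1}$ and $\langle u_k,v'\rangle$ are already determined, while $\langle u_k,v''\rangle$ is independent of everything revealed. Hence $a_{k,l}$ is conditionally normal with variance $4|v''|^2/d\ge1$. By Lemma \ref{lem:elem}(a), the conditional probability that $(k,l)$ is close is at most $24\delta$. By Lemma \ref{lem:elem}(b), the probability that at least $N/4$ pairs are close is therefore at most
\begin{equation}
\label{eq:fail2}
2^N(24\delta)^{N/4}=0.384^{N/4}.
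\end{equation}

Since $q^2>N$ and $q=o(N)$, the sum of (\ref{eq:fail1}) and (\ref{eq:fail2}) is at most $e^{-N/400}$. Suppose that neither exceptional event occurs. Discard every pair $(k,l)$ such that $k=p-1$, or $v_l$ is flat, or $(k,l)$ is close, or one of $u_k,u_{k+1},v_{l-1},v_l,v_{l+1}$ is long. The number of discarded pairs is at most
$$
q+\frac N{20}+\frac N4+\frac{5N}{20}\le\frac{2N}3 .
$$
For each remaining pair, the truncation in (\ref{eq:theta}) leaves these five vectors unchanged. So
$$
s_j\big(z+(k\alpha_p,l\alpha_q)\big)=\min\big\{\|a_{k,l}-a_{k+1,l+1}\|,\ \|a_{k,l}-a_{k+1,l-1}\|\big\}\ge3\delta ,
$$
and $j$ is good for $z$.
\end{proof}

\begin{lemma}
\label{lem:allcosets}
With probability $1-o(1)$, the functions (\ref{eq:theta}) satisfy Theorem \ref{thm:functions}(a).
\end{lemma}

\begin{proof}
Let $Z_0$ be the set of the $p^{14n}$ points of $Z$ all of whose coordinates are multiples of $p^{-7}$. The functions $\theta_1,\dots,\theta_m$ are independent. By Lemmas \ref{lem:good} and \ref{lem:elem}(b), the probability that for some $z_0\in Z_0$ at least $m/2$ indices are not good is at most
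$$
p^{14n}\,2^me^{-Nm/800}\le\exp\big(14n\ln p-Nm/1000\big).
$$
This is $o(1)$ because $Nm\ge n\ln^2p$. By Lemma \ref{lem:gauss}(a), the probability that some $M_j$ or $M'_j$ has norm greater than $3\sqrt{2qn}$ is at most $2me^{-qn}=o(1)$. Suppose that neither event occurs.

Given $z\in Z$, choose $z_0\in Z_0$ with $\|z-z_0\|_\infty\le p^{-7}$. By (\ref{eq:lip}) and Lemma \ref{lem:xi}(c), for all $j\in[m]$ and $g\in C$ we have
$$
\|\theta_j(z+g)-\theta_j(z_0+g)\|\le8\cdot3\sqrt{2qn}\cdot\pi qp^{-7}=O(p^{-1/2}\ln p),
$$
which is at most $\delta/2$. As $\tau_\pm\in C$, it follows that $s_j(z+g)\ge s_j(z_0+g)-\delta$. More than $m/2$ indices $j$ are good for $z_0$, and each of them satisfies $s_j(z+g)\ge2\delta$ for at least $N/3$ elements $g\in C$.
\end{proof}

\subsection{Changing few coordinates}
\label{subsec:pert}

\begin{lemma}
\label{lem:pert}
With probability $1-o(1)$, all $z,z'\in Z$ with $z'-z\in B_0\times B_0$ satisfy
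$$
\max_{j\in[m]}\|\theta_j(z')-\theta_j(z)\|\le\frac\delta4\qquad\text{and}\qquad\frac1m\sum_{j=1}^m\|\theta_j(z')-\theta_j(z)\|\le\frac\delta{200N}.
$$
\end{lemma}

\begin{proof}
Let $M$ be the $md\times2pn$ matrix obtained by stacking $M_1,\dots,M_m$, and define $M'$ similarly. Each of the $2m+2$ matrices $M_j,M'_j,M,M'$ has at most $(2qn)^{4t}$ submatrices formed by $4t$ of its columns. Apply Lemma \ref{lem:gauss}(a) to all of these submatrices, with $\lambda:=4\sqrt{t\ln(2qn)}=O(\sqrt{t\ln p})$. Outside an event of probability at most
$$
(2m+2)(2qn)^{4t}e^{-\lambda^2/2}=(2m+2)(2qn)^{-4t}=o(1),
$$
the following hold. Every such submatrix of an $M_j$ or $M'_j$ has norm at most $\sqrt d+2\sqrt t+\lambda=O(\sqrt{t\ln p})$. Every such submatrix of $M$ or $M'$ has norm at most $\sqrt{md}+2\sqrt t+\lambda$, which is at most $2\sqrt{md}$ since $md\ge p^9$.

Let $z=(x,y)$ and $z'=(x',y')$ with $z'-z\in B_0\times B_0$, and put $\zeta:=\xi_p(x')-\xi_p(x)$. By Lemma \ref{lem:xi}(b), for every $j$ we have
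$$
|M_j\zeta|=O\big(\sqrt{t\ln p}\cdot\sqrt{t/n}\big)=O\big((\ln p)^{-1/2}\big)=o(1).
$$
By the same lemma and the Cauchy--Schwarz inequality,
$$
\frac1m\sum_{j=1}^m|M_j\zeta|\le\frac{|M\zeta|}{\sqrt m}\le4\sqrt{\frac{dt}n}\le\frac8{p^2\ln p}=o\Big(\frac1N\Big),
$$
where we used $d<4p$, $n\ge tp^5\ln^2p$ and $N<2p^2$. The same bounds hold for the matrices $M'_j$ and the vector $\xi_q(y')-\xi_q(y)$. The result now follows from (\ref{eq:lip}).
\end{proof}

\subsection{Proofs of Theorems \ref{thm:functions} and \ref{thm:upper}}
\label{subsec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:functions}]
Fix matrices for which the conclusions of Lemmas \ref{lem:allcosets} and \ref{lem:pert} both hold. Then (a) holds. Since $Z$ is compact and the $\theta_j$ are continuous, there is an $\eta$ with $0<\eta<1/q$ such that $\|\theta_j(z+e)-\theta_j(z)\|\le\delta/(200N)$ for all $j$ and $z$ whenever $\|e\|_\infty\le\eta$. Every element of $B_\eta\times B_\eta$ is the sum of such an $e$ and an element of $B_0\times B_0$. So (b) and (c) follow from Lemma \ref{lem:pert} and the triangle inequality.
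\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Take $\theta_1,\dots,\theta_m$ and $\eta$ from Theorem \ref{thm:functions}. Let $\varphi:\RR\to[0,1]$ be the continuous function that is $0$ on $(-\infty,\delta]$, linear on $[\delta,2\delta]$ and $1$ on $[2\delta,\infty)$. Define
$$
w(z):=\frac1m\sum_{j=1}^m\varphi(s_j(z)),\qquad w^*(z):=\frac1N\sum_{g\in C}w(z+g).
$$
By Theorem \ref{thm:functions}(a),
\begin{equation}
\label{eq:mean}
1/6\le w^*(z)\le1\quad\text{for every }z\in Z .
\end{equation}
The function $\varphi$ has Lipschitz constant $1/\delta$, and
$$
|s_j(z')-s_j(z)|\le\sum_{g\in\{0,\tau_+,\tau_-\}}\|\theta_j(z'+g)-\theta_j(z+g)\| .
$$
So Theorem \ref{thm:functions}(c) gives
\begin{equation}
\label{eq:slow}
|w(z')-w(z)|\le\frac3{100N}\quad\text{whenever }z'-z\in B_\eta\times B_\eta .
\end{equation}
We colour the vertices with $w(z)>0$ and those with $w(z)=0$ from disjoint sets of colours.

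\medskip
\textsf{Case 1: $w(z)>0$.} Partition $\TT$ into $2000$ half-open arcs of length $\delta/2$. Choose $j$ with $s_j(z)>\delta$, and colour $z$ by the pair consisting of $j$ and the arc that contains $\theta_j(z)$. This uses at most $2000m$ colours. If $z$ is coloured in this way and $z'$, $\tau$ satisfy (\ref{eq:edge}), then by Theorem \ref{thm:functions}(b),
$$
\|\theta_j(z')-\theta_j(z)\|\ge\|\theta_j(z+\tau)-\theta_j(z)\|-\|\theta_j(z')-\theta_j(z+\tau)\|>\delta/2 .
$$
Hence $z'$ does not receive the same colour as $z$.

\medskip
\textsf{Case 2: $w(z)=0$.} For $\tau\in\{\tau_+,\tau_-\}$ define $F_\tau:Z\to\RR$ by
$$
F_\tau(z):=\frac1N\sum_{k=0}^{N-1}k\,w(z+k\tau).
$$
Since $\tau$ generates $C$ and has order $N$, for every $z\in Z$ we have
\begin{equation}
\label{eq:cob}
F_\tau(z+\tau)=\frac1N\sum_{k=1}^{N}(k-1)\,w(z+k\tau)=F_\tau(z)+w(z)-w^*(z).
\end{equation}
Colour each $z$ with $w(z)=0$ by the pair of residues
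$$
\big(\lfloor7F_{\tau_+}(z)\rfloor\bmod9,\ \ \lfloor7F_{\tau_-}(z)\rfloor\bmod9\big).
$$
This uses at most $81$ colours. Suppose that $w(z)=0$ and that $z'$, $\tau$ satisfy (\ref{eq:edge}). By (\ref{eq:mean}) and (\ref{eq:cob}), the difference $F_\tau(z)-F_\tau(z+\tau)$ lies in $[1/6,1]$. By (\ref{eq:slow}),
$$
|F_\tau(z')-F_\tau(z+\tau)|\le\frac{N-1}2\cdot\frac3{100N}<\frac1{42}.
$$
Hence $1\le7F_\tau(z)-7F_\tau(z')\le8$, and so $\lfloor7F_\tau(z)\rfloor-\lfloor7F_\tau(z')\rfloor\in\{1,\dots,8\}$. Again $z'$ does not receive the same colour as $z$.

\medskip
Every edge has the form (\ref{eq:edge}), so the colouring is proper.
\end{proof}

\section{Cayley graphs on symmetric groups}
\label{sec:sym}

This section proves Theorem \ref{thm:cayley} and is independent of \S\ref{sec:hamming} and \S\ref{sec:product}. Let $\zeta\ne1$ be a complex root of unity and let $\varepsilon>0$. The \textit{generalised Borsuk graph} $B(h,\zeta,\varepsilon)$ has as its vertices the unit vectors in $\mathbb{C}^h$, with $x$ adjacent to $y$ when the angular distance from $y$ to $\zeta x$ or to $\zeta^{-1}x$ is less than $\varepsilon$. We always take $\varepsilon$ small enough that there are no loops. The main theorem of \cite{Raa} is proved there in the following form.

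\begin{theorem}[{\cite[Section 3]{Raa}}]
\label{thm:raanes}
There is a prime $r$ such that, with $\omega:=e^{2\pi i/r}$, the following holds. For every $k$ there are an integer $h$ and a number $\varepsilon>0$ such that $B(h,-1,\varepsilon)\times B(h,\omega,\varepsilon)$ is $4$-colourable, while neither $B(h,-1,\varepsilon')$ nor $B(h,\omega,\varepsilon')$ is $k$-colourable for any $\varepsilon'>0$.
\end{theorem}

\begin{lemma}
\label{lem:symm}
For every finite subgraph $\Theta$ of $B(h,\zeta,\varepsilon/3)$ there is a Cayley graph $\Ga$ on a finite symmetric group such that $\Theta\to\Ga\to B(h,\zeta,\varepsilon)$.
\end{lemma}

\begin{proof}
Choose a finite set $A$ of unit vectors and a Borel map $\rho$ from the unit sphere to $A$ that moves each point by less than $\varepsilon/3$. Let $\mathcal F$ be the finite set of homomorphisms from $\Theta$ to $B(h,\zeta,\varepsilon)$ with image in $A$. A unitary matrix $U$ preserves distances and commutes with $\zeta$, so by the triangle inequality the map $x\mapsto\rho(Ux)$ belongs to $\mathcal F$. If $U$ is chosen according to Haar measure, then the distribution of $\rho(Ux)$ does not depend on $x$.

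Thus there is a probability distribution on the maps $f\in\mathcal F$ for which $f(x)$ has the same distribution for all $x\in V(\Theta)$. The distributions with this property form a polytope defined over the rationals, so one of them is rational. Clearing denominators, we obtain $f_1,\dots,f_L\in\mathcal F$, not necessarily distinct, such that the words $(f_1(x),\dots,f_L(x))$, $x\in V(\Theta)$, are all rearrangements of a single word $(a_1,\dots,a_L)$.

Let $\Ga$ be the graph on the symmetric group of $[L]$ in which $\sigma$ and $\sigma'$ are adjacent when $a_{\sigma^{-1}(i)}$ and $a_{\sigma'^{-1}(i)}$ are adjacent in $B(h,\zeta,\varepsilon)$ for every $i\in[L]$. This relation is symmetric, irreflexive and invariant under left multiplication, so $\Ga$ is a Cayley graph. The map $\sigma\mapsto a_{\sigma^{-1}(1)}$ is a homomorphism from $\Ga$ to $B(h,\zeta,\varepsilon)$. For each $x\in V(\Theta)$, choose $\sigma_x$ with $a_{\sigma_x^{-1}(i)}=f_i(x)$ for all $i$. Since every $f_i$ is a homomorphism, $x\mapsto\sigma_x$ is a homomorphism from $\Theta$ to $\Ga$.
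\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cayley}]
Take $\omega$, $h$ and $\varepsilon$ from Theorem \ref{thm:raanes}. By the de Bruijn--Erd\H{o}s theorem \cite{BE}, each of $B(h,-1,\varepsilon/3)$ and $B(h,\omega,\varepsilon/3)$ has a finite subgraph that is not $k$-colourable. Lemma \ref{lem:symm} gives Cayley graphs $\Ga$ and $\Psi$ on symmetric groups, neither of them $k$-colourable, with $\Ga\to B(h,-1,\varepsilon)$ and $\Psi\to B(h,\omega,\varepsilon)$. Then $\Ga\times\Psi\to B(h,-1,\varepsilon)\times B(h,\omega,\varepsilon)$, and so $\chi(\Ga\times\Psi)\le4$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
\label{sec:main}

Let $k$ be large. By Bertrand's postulate there are primes $p$ and $q$ with
$$
2(k\ln k)^{1/9}<p\le4(k\ln k)^{1/9},\qquad p<q<2p .
$$
Define $t$, $n$ and $m$ by (\ref{eq:par}), and take $\eta$ from Theorem \ref{thm:upper}. By Lemma \ref{lem:circ} there is an integer $P_0$ such that, for all $P,Q\ge P_0$, there are circulant graphs $\Ga$ and $\Psi$ of orders $P$ and $Q$ with
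$$
H(p,n,t)\to\Ga\to\Lambda(p,n,t,\eta),\qquad H(q,n,t)\to\Psi\to\Lambda(q,n,t,\eta).
$$
Let $c$ be either $\chi(\Ga)$ or $\chi(\Psi)$. By Theorem \ref{thm:lower},
$$
c\ln c\ge\frac{t^2}{2q}>\frac{p^9}4>k\ln k ,
$$
and hence $c\ge k$. On the other hand, $\Ga\times\Psi\to\Lambda(p,n,t,\eta)\times\Lambda(q,n,t,\eta)$. So by Theorem \ref{thm:upper},
$$
\chi(\Ga\times\Psi)\le2000m+81=O(p^8\ln^4p)=O\big(k^{8/9}(\ln k)^{44/9}\big).
$$
Since $44/9<5$, this is at most $k^{8/9}(\ln k)^5$ when $k$ is sufficiently large. \qed

\end{document}
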